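\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{Germ orders and unions of positional objectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An objective in a game on a graph is positional if the player pursuing it never needs to remember the past. Kopczy\'nski's conjecture, as it is now posed, says that the union of two prefix-independent objectives that are positional on all graphs is again positional. We show that this is false. Ordering polynomials by their germs at a variable point gives a continuum of positional objectives whose union is not positional, and this continuum can be divided into two parts, each with a positional union. A refined example uses only two letters, and its union requires infinite memory on a finite graph. This also refutes a conjecture of Casares and Ohlmann on the memory of unions. The division uses the axiom of choice, and the two objectives are neither Borel nor determined.
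\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

The subject of this article is the amount of memory needed to win an infinite game on a graph. Fix a countable set $C$ of \emph{colors}. An \emph{arena} is a directed graph of any cardinality, with no sinks and possibly with multiple edges, whose vertices are divided between two players, Eve and Adam. Each edge either has a color or is uncolored. The players move a token, the owner of the current vertex choosing the next edge. The resulting infinite path is a \emph{play}, and the sequence of colors along a path is its \emph{word}. An \emph{objective} is a set $W\subseteq C^\omega$ of infinite words. Following [COSW], we say that Eve wins a play if its word is finite or lies in $W$. The objective is \emph{prefix-independent} if adding or deleting a finite prefix never affects membership in $W$.

A \emph{strategy} for Eve assigns a next edge to each finite path ending at one of her vertices. It has \emph{finite memory} if this edge depends only on the current vertex and on the state of a finite machine that reads the edges played. It is \emph{positional} if the edge depends on the current vertex alone. An objective is \emph{positional} if, in every arena, Eve has a positional strategy that wins from every vertex from which she has any winning strategy. The following problem goes back to Kopczy\'nski ([Kp1] and [Kp2, Conjecture 7.1]); we state it as it is posed in [Oh] and [COSW].

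\begin{conjecture} \label{conj:union}
The union of two prefix-independent positional objectives is positional.
\end{conjecture}

We will disprove this. Our first example uses an order resembling the germ order of Abrams, Landau, Landau, Pommersheim, Propp and Russell [Ab], who compare sets of natural numbers through the behavior of their generating functions just to the left of $q=1$. We let the base point move.

\begin{defn}
For a real number $\theta$ and real polynomials $p,p'$, write
$$p\succ_\theta p'$$
if $p(q)>p'(q)$ throughout some interval $(\theta-\epsilon,\theta)$ with $\epsilon>0$.
\end{defn}

Each $\succ_\theta$ is a total order, and it gives a positional objective $W_\theta$ whose colors are polynomials: Eve must arrange that all but finitely many colors $p$ satisfy $p\succ_\theta0$. Now suppose that in each round Eve names a nonzero polynomial and Adam chooses its sign. If she always names the same one, he alternates signs and defeats every $W_\theta$ at once. If she remembers his answers, she can make them all positive in a single order $\succ_\theta$, although she cannot say in advance which one. So the union of all the $W_\theta$ is not positional. The main point is that this uncountable union is also the union of just \emph{two} positional objectives (Theorem~\ref{thm:split} and Example~\ref{ex:germ}).

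That example needs infinitely many colors and an infinite arena. In Sections~\ref{sec:finite} and~\ref{sec:code} we remove both features. The final result (Theorem~\ref{thm:main}) is a pair of prefix-independent positional objectives over $\{0,1\}$, together with a finite arena in which Eve can win their union but cannot do so with finite memory. One feature of the construction resembles an argument in [Ab]. There an optimal word is shown to be eventually periodic by cutting it at the returns to a state and replacing later pieces by copies of the first. Our objective allows a similar repetition: Eve must spell out a given word, but may go back to an earlier place in it whenever she likes.

Casares and Ohlmann [CO1, Conjecture 7.1] proposed, more generally, that if two prefix-independent objectives need $k_1$ and $k_2$ states of memory, then their union needs at most $k_1k_2$. Our examples show that there is no finite bound even when $k_1=k_2=1$.

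Two weaker counterexamples were known. Kopczy\'nski [Kp1] showed that a union of \emph{uncountably many} B\"uchi objectives need not be positional, and our first game is modeled on his. Kozachinskiy [Kz] used an ordering of the free group to refute the variant of Conjecture~\ref{conj:union} in which the two objectives are assumed positional only on \emph{finite} arenas; the device of letting Adam choose between a group element and its inverse comes from that paper. The conjecture for arbitrary arenas remained open, and [COSW] lists it as one of two major open problems on closure properties.

In the positive direction, closure under union is known for $\omega$-regular objectives [CO2], for $\mathbf{\Sigma}^0_2$ objectives [Oh], [OS], for Boolean combinations of these [CO3], and most recently for $\mathbf{\Pi}^0_3$ objectives [Su]. Our objectives are constructed with the axiom of choice and are not Borel. Nor are their games always determined, which Kopczy\'nski's original notion of half-positional \emph{determinacy} requires in addition to positionality. Our results therefore settle Conjecture~\ref{conj:union} as stated, but do not decide its restrictions to Borel or to determined objectives; see Section~\ref{subsec:determinacy}.

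\section{Basic Facts}

We work in ZFC, write $\NN=\{0,1,2,\dots\}$, and number the letters of a word from $1$. The set $C^\omega$ carries the product of the discrete topologies.

By an \textbf{automaton} $A$ we mean a rule assigning to each color $c$ a nondecreasing map $x\mapsto x\cdot c$ from $\NN$ to $\NN$, with $0\cdot c=0$. Finite words act one letter at a time from left to right, and the empty word acts as the identity. An infinite word \textbf{survives} from the state $x$ if $x\cdot u>0$ for each of its finite prefixes $u$. Let $L(A)$ be the set of words having a suffix that survives from some state. For a family $\cA$ of automata, put $L(\cA)=\bigcup_{A\in\cA}L(A)$. These are infinite versions of the monotonic automata of [Kp1]; see also [OS]. We need three facts about them.

\begin{enumerate}
\item
The set $L(A)$ is prefix-independent and is a countable union of closed sets.
\item \label{survive}
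If $x_1,x_2,\dots$ are positive and $x_{n+1}\le x_n\cdot w_n$ for all $n$, then $w$ survives from $x_1$. Indeed, monotonicity gives $x_1\cdot w_1\cdots w_n\ge x_{n+1}$.
\item \label{diagonal}
Let $\cB$ be a nonempty countable family of automata, and let $G$ be a nonempty graph with colored and uncolored edges. Suppose that for every vertex $v$, every $A\in\cB$ and every $x>0$, some finite path from $v$ has a word $u$ with $x\cdot u=0$ in $A$. Then some path in $G$ has an infinite word outside $L(\cB)$.

To see this, list the triples $(A,m,x)$ with $A\in\cB$ and $m,x\ge1$, and build the path in stages. The words $u$ in the hypothesis are nonempty, so at stage $(A,m,x)$ we can first extend the path until it has at least $m$ colors. Reading its colors from the $m$th onward takes $x$ to some state of $A$, and we extend the path again so as to take that state to $0$.
\end{enumerate}

We also need some classical facts about Polish spaces, for which see [Ke]. Perfect sets are understood to be nonempty.

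\begin{enumerate}
\setcounter{enumi}{3}
\item \label{analytic}
Borel sets are analytic, and analytic sets are closed under finite intersections and under continuous images and preimages. Every uncountable analytic set contains a perfect set.
\item \label{baire}
A Borel subset of $\{0,1\}^\omega$ that is not meager is comeager in the set of all extensions of some finite word.
\item \label{bernstein}
(Bernstein.) If $2\le n\le\aleph_0$, every uncountable Polish space can be partitioned into $n$ parts, each of which meets every perfect set. Indeed, there are $2^{\aleph_0}$ perfect sets, each of size $2^{\aleph_0}$, so by transfinite recursion we can take $n$ unused points from each and give one to every part. Leftover points go to the first part. Note that a union of some but not all of the parts contains no perfect set.
\end{enumerate}

\section{A counterexample from germs} \label{sec:germs}

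In this section we state a sufficient condition for an uncountable union to split into two positional objectives, and apply it to germ orders. Given automata $A_\theta$ indexed by an uncountable Polish space $\Theta$, write
$$W_\theta=L(A_\theta),\qquad W_K=\bigcup_{\theta\in K}W_\theta\quad(K\subseteq\Theta).$$
All these objectives are prefix-independent.

\begin{thm} \label{thm:split}
Suppose that for each $x$ and $c$ the state $x\cdot c$ of $A_\theta$ is a Borel function of $\theta$. Suppose also that there is a nonempty countable set $D\subseteq\Theta$ such that
\begin{equation} \label{eq:overlap}
W_\theta\cap W_\eta\subseteq W_D\qquad\text{whenever }\theta\ne\eta. \tag{$*$}
\end{equation}
Then $W_{K\cup D}$ is positional for every $K\subseteq\Theta$ that contains no perfect set. In particular, $W_\Theta$ is the union of two prefix-independent positional objectives.
\end{thm}

The proof is in Section~\ref{sec:ranks}. We first show how the theorem is used.

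\begin{example} \label{ex:germ}
Linear polynomials are enough, so let $C=\{\pm(q-r):r\in\QQ\}$. Take $\Theta=\RR$ and $D=\QQ$. In $A_\theta$ put $x\cdot p=x$ if $p\succ_\theta0$, and $x\cdot p=0$ otherwise. Then $W_\theta$ is the objective described in the introduction. We have
$$q-r\succ_\theta0\iff\theta>r,\qquad\qquad r-q\succ_\theta0\iff\theta\le r.$$
Thus the transitions are Borel in $\theta$. Also, a color that is positive at both $\theta$ and $\eta$ is positive at every rational number between them, which gives \eqref{eq:overlap}.

Consider the arena with one vertex $v$ for Eve and a vertex $r$ for Adam for each $r\in\QQ$. There is an uncolored edge from $v$ to each $r$, and there are two edges from $r$ back to $v$, colored $q-r$ and $r-q$.

Eve wins $W_\Theta$ from $v$ as follows. She starts with $r_1=0$. She then plays $r_{n+1}=r_n+3^{-n}$ if Adam has just chosen $q-r_n$, and $r_{n+1}=r_n-3^{-n}$ otherwise. Let $\theta=\lim r_n$. Since $\sum_{k>n}3^{-k}<3^{-n}$, the number $\theta-r_n$ has the sign of $r_{n+1}-r_n$. So every color of the play is positive in $\succ_\theta$.

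A finite-memory strategy, on the other hand, visits only finitely many of Adam's vertices. If he alternates between the two edges at each of them, then some $p$ and $-p$ both occur infinitely often, and the word lies in no $W_\theta$.
\end{example}

Theorem~\ref{thm:split} and this example give

\begin{cor}
Conjecture~\ref{conj:union} is false.
\end{cor}

\section{Structure of winning strategies: Ranks} \label{sec:ranks}

Say that a nonempty family $\cA$ of automata has the \textbf{covering property} if every analytic subset of $L(\cA)$ is contained in $L(\cB)$ for some countable $\cB\subseteq\cA$. We will deduce Theorem~\ref{thm:split} from the following result.

\begin{prop} \label{prop:cover}
If $\cA$ has the covering property, then $L(\cA)$ is positional.
\end{prop}

For countable families this is known [Oh], [OS]. The proof takes two lemmas. The first reduces matters to a countable subfamily, and the second is the standard exhaustion argument of [Oh, Lemma 4.5].

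\begin{lem} \label{lem:local}
Let $\cA$ have the covering property. Let $G$ be a nonempty graph, possibly with sinks, in which every infinite word of a path lies in $L(\cA)$. Then there are a vertex $v$, an automaton $A\in\cA$ and a state $x$ such that $x\cdot u>0$ in $A$ for the word $u$ of every finite path from $v$.
\end{lem}

\begin{proof}
For each vertex $v$ and each word of a finite path from $v$, choose one path from $v$ with that word. Only countably many paths are chosen at each vertex, since $C$ is countable. Start from any vertex and repeatedly adjoin the chosen paths at all vertices obtained so far. This gives a countable subgraph $G'$, and from each of its vertices the same finite words can be read in $G'$ as in $G$.

The paths in $G'$ with infinitely many colored edges form a Borel subset of the Polish space of sequences of edges of $G'$. The word of such a path depends continuously on the path. Hence these words form an analytic subset of $L(\cA)$, and so lie in $L(\cB)$ for some nonempty countable $\cB\subseteq\cA$. The hypothesis of basic fact (\ref{diagonal}) must therefore fail for $G'$ and $\cB$, and its failure provides $v$, $A$ and $x$.
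\end{proof}

Let $\sigma$ be a strategy for Eve and $I$ a set of vertices. A \textbf{history} is a finite path, possibly of length zero, that starts in $I$ and follows $\sigma$. We write $he$ for the path $h$ followed by the edge $e$, and $c(e)$ for the word of $e$, which is one color or empty. Pairs $(\alpha,x)$, with $\alpha$ an ordinal and $x\in\NN$, are well-ordered lexicographically, $\alpha$ being compared first.

\begin{lem} \label{lem:rank}
Let $\cA$ have the covering property, and let $\sigma$ win $L(\cA)$ from every vertex of $I$. Then there are automata $A^{\alpha}\in\cA$, indexed by ordinals, and a \textbf{rank} $\rho(h)=(\alpha(h),x(h))$ for each history $h$, such that $x(h)>0$ and
$$\rho(he)\le\bigl(\alpha(h),\ x(h)\cdot c(e)\bigr)$$
whenever $he$ is a history. Here the product is taken in $A^{\alpha(h)}$.
\end{lem}

\begin{proof}
We choose histories $h_\alpha$ by transfinite recursion. Let $F_\alpha$ be the set of histories having none of the $h_\beta$ with $\beta<\alpha$ as a prefix. It is closed under taking prefixes. Regard it as a graph, with an edge from $h$ to $he$ whose word is $c(e)$. An infinite path in this graph is a tail of a winning play, and $L(\cA)$ is prefix-independent. So if $F_\alpha$ is nonempty, Lemma~\ref{lem:local} provides $h_\alpha\in F_\alpha$, an automaton $A^\alpha$ and a state $x_\alpha$. Each stage removes at least one history, so eventually $F_\alpha$ is empty.

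Given $h$, let $\alpha=\alpha(h)$ be least such that $h_\alpha$ is a prefix of $h$. Let $u$ be the word of the rest of $h$, and put $x(h)=x_\alpha\cdot u$. Since $h\in F_\alpha$, the word $u$ is read along a path from $h_\alpha$ in $F_\alpha$, so $x(h)>0$. Finally $\alpha(he)\le\alpha(h)$, and in case of equality $x(he)=x(h)\cdot c(e)$.
\end{proof}

For each vertex $v$ at which some history ends, choose a history $h_v$ of least rank ending there, and write $\rho(v)=(\alpha_v,x_v)$ for its rank. Call an edge $e$ from $v$ to $v'$ \textbf{admissible} if both ranks are defined and
$$\rho(v')\le\bigl(\alpha_v,\ x_v\cdot c(e)\bigr).$$
If $h$ is any history of least rank ending at $v$ and $he$ is a history, then
\begin{equation} \label{eq:squeeze}
\rho(v')\le\rho(he)\le\bigl(\alpha_v,\ x_v\cdot c(e)\bigr), \tag{$**$}
\end{equation}
so $e$ is admissible. In particular, all edges out of $v$ are admissible if $v$ belongs to Adam, and $\sigma(h_v)$ is admissible if $v$ belongs to Eve.

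\begin{proof}[Proof of Proposition~\ref{prop:cover}]
Let $I$ be the set of vertices from which Eve can win. Since a strategy can see where the play started, a single strategy $\sigma$ wins from all of $I$. Let Eve play $\sigma(h_v)$ at each of her vertices $v$ for which $h_v$ is defined, and arbitrarily elsewhere.

A resulting play from $I$ uses only admissible edges. Along it the ordinal $\alpha_v$ never increases, so it is eventually equal to some $\alpha$. From then on every edge $e$ of the play, from $v$ to $v'$ say, satisfies $0<x_{v'}\le x_v\cdot c(e)$ in $A^\alpha$. By basic fact (\ref{survive}), the word of the play is finite or lies in $L(A^\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
We check that $\{A_\theta:\theta\in K\cup D\}$ has the covering property. Let $X\subseteq W_{K\cup D}$ be analytic, and put
$$E=\{\theta\in\Theta:\ W_\theta\text{ meets }X\setminus W_D\}.$$
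The sets $W_D$ and $\{(\theta,w):w\in W_\theta\}$ are Borel, so $E$ is analytic. Suppose that $\theta\in E$, with witness $w$. Then $w\in W_\eta$ for some $\eta\in K$, and \eqref{eq:overlap} forces $\eta=\theta$. Thus $E\subseteq K$. As $K$ contains no perfect set, $E$ is countable by basic fact (\ref{analytic}). Since $X\subseteq W_{E\cup D}$, the covering property holds, and Proposition~\ref{prop:cover} applies.

For the last assertion, partition $\Theta$ into $K_1$ and $K_2$ as in basic fact (\ref{bernstein}), and take $W_{K_1\cup D}$ and $W_{K_2\cup D}$.
\end{proof}

\section{A counterexample on a finite arena} \label{sec:finite}

In Example~\ref{ex:germ}, two colors can locate $\theta$ as precisely as we like. With finitely many colors, that information has to be spread along the word.

Let $C=\{1,2,3,4\}\times\{0,1\}$. Let $G_5$ be the arena with one vertex $v$ for Eve and four vertices $1,2,3,4$ for Adam. It has an uncolored edge from $v$ to each $a\in\{1,2,3,4\}$, and two edges from $a$ back to $v$, colored $(a,0)$ and $(a,1)$. In each round, then, Eve names a digit and Adam answers with a bit.

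\begin{thm} \label{thm:finite}
There are prefix-independent positional objectives $U_1,U_2\subseteq C^\omega$ such that Eve wins $U_1\cup U_2$ from $v$ in $G_5$, but has no finite-memory strategy that does so.
\end{thm}

We begin by planning Eve's digits. Call a finite or infinite word over $\{1,2,3,4\}$ \textbf{proper} if adjacent letters are always different. Call $N$ a \textbf{barrier} for two words $u,u'$ of length at least $N$ if
$$u_i\ne u'_j\qquad\text{whenever }i+j\in\{N,N+1\}.$$
This condition involves only the first $N$ letters of each word. Put $\Theta=\{0,1\}^\omega$.

\begin{lem} \label{lem:barrier}
There are proper infinite words $a(\theta)$, for $\theta\in\Theta$, such that $a(\theta)_n$ depends only on $\theta_1,\dots,\theta_{n-1}$, and such that $a(\theta)$ and $a(\eta)$ have infinitely many barriers whenever $\theta\ne\eta$.
\end{lem}

\begin{proof}
Let $u,u'$ be nonempty finite proper words, and let $N>|u|+|u'|$. We claim that they extend to proper words of length $N$ for which $N$ is a barrier. First extend $u$ one letter at a time, making the new letter $u_i$ different from $u_{i-1}$ and from whichever of $u'_{N-i}$ and $u'_{N+1-i}$ already exist. At most three digits are excluded, so this is possible. Then extend $u'$ in the same way against the completed $u$. If $i+j\in\{N,N+1\}$, at least one of $u_i,u'_j$ is new, and the one chosen later was made different from the other. This proves the claim.

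We now carry out a fusion in the manner of Mycielski [My], defining a proper word $u^s$ for each finite binary word $s$. For the empty $s$, take the one-letter word $1$. At stage $k\ge1$, begin with $u^{s0}=u^{s1}=u^s$ for all $s$ of length $k-1$. Then go through the pairs of distinct $s,t\in\{0,1\}^k$, each time using the claim to lengthen the current $u^s$ and $u^t$. Barriers persist under extension. So at the end of stage $k$ all these words have length greater than $k$, and any two of them have a barrier greater than $k$. Let $a(\theta)$ be the infinite word extending $u^{\theta_1\cdots\theta_k}$ for every $k$.
\end{proof}

Define $z(\theta)\in C^\omega$ by $z(\theta)_n=(a(\theta)_n,\theta_n)$. A \textbf{reading} of an infinite word $w$ in $z(\theta)$ is a sequence of positions $i_1,i_2,\ldots\ge1$ with
$$w_n=z(\theta)_{i_n}\quad\text{and}\quad i_{n+1}\le i_n+1\qquad\text{for all }n.$$
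Thus a reading advances one position at a time, but may go back as far and as often as it likes. Let $A_\theta$ be the automaton in which
$$x\cdot c=1+\max\{i:\ 1\le i\le x,\ z(\theta)_i=c\},$$
with $x\cdot c=0$ if there is no such $i$.

If $w$ survives from $x$, then $i_n=(x\cdot w_1\cdots w_n)-1$ is a reading. Conversely, a reading satisfies $i_n\cdot w_n=i_n+1$, so by basic fact (\ref{survive}) the word survives from $i_1$. Hence $W_\theta$ consists of the words having a suffix with a reading in $z(\theta)$.

For fixed $x$ and $u$, the state $x\cdot u$ depends on only finitely many bits of $\theta$. So the pairs $(\theta,w)$ such that $w_mw_{m+1}\cdots$ survives from $x$ in $A_\theta$ form a compact set. It follows that $W_K$ is a countable union of compact sets whenever $K\subseteq\Theta$ is closed.

Let $D$ be the set of sequences in $\Theta$ that are eventually zero.

\begin{lem} \label{lem:overlap}
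If a word has a reading in $z(\theta)$ and a reading in $z(\eta)$, where $\theta\ne\eta$, then both readings are bounded. Consequently \eqref{eq:overlap} holds.
\end{lem}

\begin{proof}
Let the readings be $(i_n)$ and $(j_n)$, and choose a barrier $N>i_1+j_1$ for $a(\theta)$ and $a(\eta)$. Since $a(\theta)_{i_n}=a(\eta)_{j_n}$, the sum $i_n+j_n$ never equals $N$ or $N+1$. It increases by at most $2$ at each step, so it stays below $N$.

Now let $w\in W_\theta\cap W_\eta$. Some suffix of $w$ has readings in both words, so it has a reading in $z(\theta)$ confined to the first $N$ positions, for some $N$. This is also a reading in $z(\theta')$, where $\theta'=\theta_1\cdots\theta_N000\cdots\in D$.
\end{proof}

The next lemma says that Adam can defeat any one of the automata.

\begin{lem} \label{lem:descend}
In each $A_\theta$, for every state $x>0$ and every digit $a$, there is a bit $b$ with $x\cdot(a,b)<x$.
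\end{lem}

\begin{proof}
We may assume that $x\cdot(a,0)$ and $x\cdot(a,1)$ are both positive. They then equal $i+1$ and $j+1$ for distinct positions $i,j\le x$ at which $a(\theta)$ has the digit $a$. Since $a(\theta)$ is proper, $|i-j|\ge2$. The smaller of the two states is therefore at most $x-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Partition $\Theta$ into $K_1$ and $K_2$ as in basic fact (\ref{bernstein}), and let $U_i=W_{K_i\cup D}$. By Lemma~\ref{lem:overlap} and Theorem~\ref{thm:split} these objectives are positional, and their union is $W_\Theta$.

Let $\theta_1,\theta_2,\dots$ be the bits that Adam plays. In round $n$ Eve names $a(\theta)_n$, which depends only on the bits she has already seen. The word of the play is $z(\theta)$, which lies in $W_\theta$. So Eve wins.

Suppose that she had a winning strategy with finite memory. Consider the memory states that can occur when the token is at $v$. Since there are finitely many, one of them, say $\mu$, has the property that after any finite sequence of rounds starting from $\mu$, Adam can bring the memory back to $\mu$. For $\beta\in\{0,1\}^\omega$, let $w(\beta)$ be the word produced from $\mu$ when Adam plays the bits of $\beta$. This is a continuous function of $\beta$, and by prefix-independence it always lies in $W_\Theta$. For $X\subseteq C^\omega$ write $\widehat X=\{\beta:w(\beta)\in X\}$. We use two facts.

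\smallskip
\noindent
Fact 1. Each $\widehat{W_\theta}$ is meager.

Fix $m$ and $x$. The set of $\beta$ for which the suffix of $w(\beta)$ beginning at position $m$ survives from $x$ in $A_\theta$ is closed. By Lemma~\ref{lem:descend}, Adam can extend any finite sequence of bits so as to drive the corresponding state to $0$. So this set is nowhere dense.

\smallskip
\noindent
Fact 2. If $X$ is Borel and prefix-independent, then $\widehat X$ is meager or comeager.

If $\widehat X$ is not meager, then by basic fact (\ref{baire}) it is comeager among the extensions of some finite word $s$. Lengthen $s$ so that it brings the memory back to $\mu$. Then $w(s\beta)$ is a fixed finite word followed by $w(\beta)$, so $s\beta\in\widehat X$ if and only if $\beta\in\widehat X$. Hence $\widehat X$ is comeager.

\smallskip
For $k\ge1$ and $b\in\{0,1\}$, let $X_{k,b}$ be the union of the $W_\theta$ with $\theta_k=b$. These sets are Borel and prefix-independent, and $X_{k,0}\cup X_{k,1}=W_\Theta$. By Fact 2, for each $k$ there is a bit $\eta_k$ such that $\widehat{X_{k,\eta_k}}$ is comeager. These bits define a point $\eta\in\Theta$. By Fact 1 and the Baire category theorem, some $w(\beta)$ lies in every $X_{k,\eta_k}$ but in neither $W_D$ nor $W_\eta$. Being outside $W_D$, this word lies in only one $W_\theta$. Then $\theta_k=\eta_k$ for every $k$, so the word lies in $W_\eta$, a contradiction.
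\end{proof}

\section{Two letters: A block code} \label{sec:code}

We now reduce the alphabet as far as possible.

\begin{thm} \label{thm:main}
There are prefix-independent positional objectives $V_1,V_2\subseteq\{0,1\}^\omega$, and a finite arena with no uncolored edges, such that from some vertex Eve wins $V_1\cup V_2$ but has no finite-memory strategy that does so.
\end{thm}

Note that $V_1$ and $V_2$ are positional on arenas of every size, with or without uncolored edges, whereas their union fails on an arena that is finite and fully colored.

Rename the eight colors of Section~\ref{sec:finite} as $1,\dots,8$, and encode them by the blocks
$$\phi(j)=1^j\,0\,1^{10-j}\,00\qquad(1\le j\le8).$$
Extend $\phi$ to words by concatenation. Let $\Gamma$ be the graph whose edges labeled $1$ are
$$8\to11\to14\to\dots\to32\qquad\text{and}\qquad1\to4\to7\to\dots\to28,$$
and whose edges labeled $0$ are
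$$28\to18\to8\qquad\text{and}\qquad 3j+8\to3j-2\quad(1\le j\le8).$$
We say that the edge $3j+8\to3j-2$ has \textbf{mark} $j$. An edge labeled $c$ adds $\delta(c)$ to its source, where $\delta(1)=3$ and $\delta(0)=-10$. Every infinite path in $\Gamma$ visits $8$ infinitely often. Between consecutive visits it passes exactly one mark $j$ and spells $\phi(j)$.

A \textbf{track} for an infinite binary word $w$ is a sequence of vertices $y_1,y_2,\dots$ of $\Gamma$ such that $y_n$ has an outgoing edge labeled $w_n$ and $y_{n+1}\le y_n+\delta(w_n)$. The track \textbf{slips} if this inequality is strict infinitely often. Let $R$ be the set of words having a suffix with a track that slips. For a prefix-independent objective $U$ on our eight colors, define
$$U^\phi=R\ \cup\ \{\text{words having a suffix }\phi(w)\text{ with }w\in U\}.$$
This objective is prefix-independent, and $(U_1\cup U_2)^\phi=U_1^\phi\cup U_2^\phi$.

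\begin{lem} \label{lem:decode}
We have $\phi(w)\in U^\phi$ if and only if $w\in U$.
\end{lem}

\begin{proof}
The partial sums of $\delta$ along $\phi(w)$ are bounded, so a slipping track for a suffix of $\phi(w)$ would tend to $-\infty$. Hence $\phi(w)\notin R$. The factor $00$ occurs in $\phi(w)$ only at the ends of blocks. So if $\phi(w')$ is a suffix of $\phi(w)$, then $w$ and $w'$ have a common suffix. The lemma now follows from the prefix-independence of $U$.
\end{proof}

\begin{lem} \label{lem:code}
If $U$ is positional, so is $U^\phi$.
\end{lem}

\begin{proof}
Define an automaton $B$ by $x\cdot c=y+\delta(c)$, where $y$ is the largest vertex of $\Gamma$ with $y\le x$ that has an outgoing edge labeled $c$; put $x\cdot c=0$ if there is none. By basic fact (\ref{survive}), a word with a track survives in $B$ from $y_1$. Hence $U^\phi\subseteq L(B)$.

Fix an arena. Let $I$ be the set of vertices from which Eve can win $U^\phi$, and let $\sigma$ win $U^\phi$ from all of them. Apply Lemma~\ref{lem:rank} to the family $\{B\}$, obtaining ranks $\rho(v)=(\alpha_v,x_v)$ and admissible edges as in Section~\ref{sec:ranks}. Call an edge $e$ between ranked vertices $v$ and $v'$ \textbf{tight} if $\alpha_{v'}=\alpha_v$ and either
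\begin{itemize}
\item $e$ is uncolored and $x_{v'}=x_v$, or
\item $e$ has color $c$, and $x_v\to x_{v'}$ is an edge of $\Gamma$ labeled $c$.
\end{itemize}
In both cases $\rho(v')=(\alpha_v,x_v\cdot c(e))$, so tight edges are admissible.

Form a new arena from the ranked vertices and one extra vertex carrying an uncolored loop. Keep the tight edges, giving such an edge the color $j$ if it corresponds to the edge of $\Gamma$ with mark $j$, and no color otherwise. Redirect every other admissible edge to the extra vertex, without color, and delete the remaining edges. The new arena has no sinks, and none of Adam's edges at a ranked vertex has been deleted.

Consider an infinite path of tight edges. If its old word is finite, so is its new word. Otherwise the numbers $x_v$ trace an infinite path in $\Gamma$, and the old word has a suffix $\phi(w)$ with $w$ a suffix of the new word. By Lemma~\ref{lem:decode}, such a path is therefore winning for $U^\phi$ in the old arena exactly when it is winning for $U$ in the new one.

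Eve wins $U$ in the new arena from every ranked vertex $v$, by following $\sigma$ as though the history $h_v$ had already been played. Indeed, when a tight edge is played, equality holds throughout \eqref{eq:squeeze}. So as long as only tight edges are played, her history has least rank among those with its endpoint, and the edge prescribed by $\sigma$ is admissible. The play either reaches the extra vertex and has a finite word, or consists of tight edges and is a tail of a play following $\sigma$. She wins in both cases.

Since $U$ is positional, a positional strategy $\tau$ wins in the new arena from every ranked vertex. Use $\tau$ in the old arena, and consider a resulting play from $I$ with an infinite word. All its edges are admissible. If they are eventually all tight, then a tail of the play follows $\tau$ in the new arena, and Eve wins.

Suppose instead that infinitely many edges are not tight. Pass to a tail on which $\alpha_v$ is constant, and let $w$ be its word. If the $n$th colored edge of this tail leaves $v$, then $x_v\cdot w_n>0$, and we let $y_n\le x_v$ be the vertex of $\Gamma$ used in computing $x_v\cdot w_n$. By admissibility, every vertex $v'$ visited between the $n$th and $(n+1)$st colored edges satisfies
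$$y_{n+1}\le x_{v'}\le y_n+\delta(w_n).$$
So $(y_n)$ is a track for $w$. If $y_{n+1}=y_n+\delta(w_n)$ held for all large $n$, all late edges would be tight. Hence the track slips, the word of the play lies in $R$, and again Eve wins.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $V_i=U_i^\phi$, with $U_1,U_2$ as in Theorem~\ref{thm:finite}. These are positional by Lemma~\ref{lem:code}. In $G_5$, give each of Eve's edges the color $1$. Replace Adam's edge of color $j$ by a path, through new vertices belonging to him, that spells $\phi(j)$ without its initial $1$. Plays from $v$ in the two arenas correspond, a play with word $w$ becoming a play with word $\phi(w)$. By Lemma~\ref{lem:decode}, the first is winning for $U_1\cup U_2$ exactly when the second is winning for $V_1\cup V_2$. So Eve wins in the new arena. A finite-memory winning strategy there would give one in $G_5$, by composing the memory updates along each new path, and this is impossible.
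\end{proof}

\section{Further thoughts}

\subsection{Larger families}

For $2\le n\le\aleph_0$, use a partition of $\Theta$ into $n$ parts in the proof of Theorem~\ref{thm:finite}. By basic fact (\ref{bernstein}), Theorem~\ref{thm:split} and Lemma~\ref{lem:code}, we get $n$ prefix-independent objectives over $\{0,1\}$ such that every nonempty proper subfamily has a positional union, while the union of the whole family needs infinite memory on a finite arena. With $n=\aleph_0$, the partial unions form an \emph{increasing} sequence of positional objectives whose union is not positional. By contrast, [COSW] proves that countable increasing unions do preserve positionality when each objective is the restriction of the later ones to its own alphabet.

\subsection{Definability and determinacy} \label{subsec:determinacy}

The union $U_1\cup U_2$ in Theorem~\ref{thm:finite} is a countable union of compact sets, but its two halves are not Borel. Indeed, every suffix of $z(\theta)$ has an unbounded reading in $z(\theta)$, so Lemma~\ref{lem:overlap} shows that $z(\theta)\in U_i$ if and only if $\theta\in K_i\cup D$. The map $z$ is continuous. Neither $K_i\cup D$ nor its complement contains a perfect set, so $K_i\cup D$ is not Borel.

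The same observation gives an undetermined game. Let the players choose the bits of $\theta$ alternately, moving down the binary tree, with the $n$th edge colored $z(\theta)_n$. The outcomes of any strategy form a perfect set, so neither player has a winning strategy for $U_i$. This does not affect positionality, which concerns only the games that Eve wins. What our examples show is that a union theorem for positional objectives needs some further hypothesis, such as the topological ones in [CO3] and [Su].

\subsection{Intermediate memory}

All the non-positional unions constructed here require infinite memory. We do not know whether the union of two prefix-independent positional objectives can fail to be positional and yet be winnable with a fixed finite number of memory states whenever it is winnable at all.

\bigskip

\noindent
{\bf References}

\medskip
\noindent
[Ab] Aaron Abrams, Henry Landau, Zeph Landau, Jamie Pommersheim, James Propp, and Alexander Russell, ``Germ order for one-dimensional packings'', arXiv preprint (July 2018).

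\medskip
\noindent
[CO1] Antonio Casares and Pierre Ohlmann, ``Characterising memory in infinite games'', {\it Log.\ Methods Comput.\ Sci.} {\bf 21} (2025); arXiv:2209.12044.

\medskip
\noindent
[CO2] Antonio Casares and Pierre Ohlmann, ``Positional $\omega$-regular languages'', {\it TheoretiCS} (2026), article 5; arXiv:2401.15384.

\medskip
\noindent
[CO3] Antonio Casares and Pierre Ohlmann, ``The memory of $\omega$-regular and $\mathrm{BC}(\mathbf{\Sigma}^0_2)$ objectives'', arXiv:2502.05840.

\medskip
\noindent
[COSW] Antonio Casares, Pierre Ohlmann, Micha{\l} Skrzypczak, and Igor Walukiewicz, ``Infinite lexicographic products of positional objectives'', {\it Log.\ Methods Comput.\ Sci.} {\bf 22}(4) (2026), article 18; arXiv:2506.14544.

\medskip
\noindent
[Ke] Alexander Kechris, {\it Classical Descriptive Set Theory}, Graduate Texts in Mathematics {\bf 156}, Springer, 1995.

\medskip
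\noindent
[Kp1] Eryk Kopczy\'nski, ``Half-positional determinacy of infinite games'', {\it ICALP 2006}, Lecture Notes in Computer Science {\bf 4052}, 336--347.

\medskip
\noindent
[Kp2] Eryk Kopczy\'nski, {\it Half-positional Determinacy of Infinite Games}, Ph.D.\ thesis, University of Warsaw, 2008.

\medskip
\noindent
[Kz] Alexander Kozachinskiy, ``Energy games over totally ordered groups'', {\it Computer Science Logic (CSL 2024)}.

\medskip
\noindent
[My] Jan Mycielski, ``Independent sets in topological algebras'', {\it Fund.\ Math.} {\bf 55} (1964), 139--147.

\medskip
\noindent
[Oh] Pierre Ohlmann, ``Characterizing positionality in games of infinite duration over infinite graphs'', {\it TheoretiCS} {\bf 2} (2023); arXiv:2205.04309.

\medskip
\noindent
[OS] Pierre Ohlmann and Micha{\l} Skrzypczak, ``Positionality in $\mathbf{\Sigma}^0_2$ and a completeness result'', {\it Log.\ Methods Comput.\ Sci.} {\bf 22}(2) (2026), 10:1--10:21.

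\medskip
\noindent
[Su] Yixuan Sun, ``Countable unions of positional $\mathbf{\Pi}^0_3$ objectives and a $\mathbf{\Sigma}^0_4$-complete example'', arXiv:2612.00953.

\end{document}
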